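# One short proof of logarithmic bounds for multipass pairing heaps and path-balanced search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfman, Kaplan, Kozma, Pettie and Zwick proved nearly logarithmic amortized bounds for delete-min in multipass pairing heaps and for access in path-balanced binary search trees. We derive both theorems from one elementary lemma, which gives the optimal bound $O(\log n)$ in both cases. For heaps this bound was known through a much longer analysis by Sinnamon and Tarjan. For path-balanced trees it appears to be new.

## 1. Introduction

A **multipass pairing heap** [4] is a heap-ordered tree with ordered lists of children. To *link* two roots, make the one with the larger key the leftmost child of the other. Insert and meld do one link. Decrease-key cuts an item, with its subtree, from its parent and links it with the root. Delete-min removes the root and performs *pairing rounds* on the list of its children until one tree remains. A round links the first root with the second, the third with the fourth, and so on.

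A **path-balanced binary search tree**, proposed by Sleator (see [1, 3]), rearranges the search path after each access into a complete search tree, in which every level except possibly the last is full. The subtrees hanging off the path are reattached in key order. The cost of an access is the number of nodes on the path.

### Previous results

Fredman, Sedgewick, Sleator and Tarjan [4] proved an amortized bound of $O(\log n\log\log n/\log\log\log n)$ for multipass delete-min. Balasubramanian and Raman [1] proved the same bound for path-balance. Chalermsook et al. [2] gave a very short proof of the weaker bound $O(\log n\log\log n)$ for the variant of path-balance that puts the accessed key at the root.

The two main theorems of Dorfman et al. [3] give

$$O\big(\log n\cdot 2^{\log^*n}\log^*n\big)\ \text{ for delete-min},\qquad O\big(\log n\cdot 2^{\log^*n}(\log^*n)^2\big)\ \text{ for path-balance}.$$

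Sinnamon and Tarjan [6] later obtained $O(\log n)$ for delete-min, together with $O(1)$ for insert and meld and $O(\log\log n\log\log\log n)$ for decrease-key. Tarjan and Xu [8] extended that method to other pairing heaps. I know of no improvement on [3] for path-balance.

### Results

Logarithms are to base 2. In asymptotic bounds we take $n\ge2$.

**Theorem 1.** Starting from any binary search tree with $n$ keys, any $m$ accesses with path-balance cost $O(m\log n+n\sqrt{\log n})$. The same holds for the variant that makes the accessed key the root and builds a complete tree on each side of it.

**Theorem 2.** In multipass pairing heaps that start empty, delete-min and decrease-key take $O(\log n)$ amortized time, and insert and meld take $O(\sqrt{\log n})$ amortized time. Here $n$ is the current number of items in the heaps involved. Starting instead from an arbitrary heap of $n_0$ items adds $O(n_0\sqrt{\log n_0})$ to the total time.

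These statements imply both main theorems of [3]. What is new is the common proof and, to my knowledge, the bound in Theorem 1. We do not recover the sharper bounds of [6] for insert, meld and decrease-key.

### What is simpler

The proof in [3] uses four types of links, computer-checked inequalities and a hierarchy of $\log^*n$ categories. For search trees it adds a second potential and a recursion on medians. The proof in [6] treats only heaps. It classifies nodes and links by their future, and it tracks masses, node ranks, link ranks and three kinds of rank shifts.

Here one potential and one lemma handle both structures. The lemma treats a whole operation at once and does not depend on the outcomes of key comparisons. Its most advanced tool is Cauchy–Schwarz, and no earlier result on data structures is assumed.

Several ingredients are borrowed. Logarithmic ranks come from Sleator and Tarjan [7], and the binary view of a heap from [4]. Square roots of rank differences were used by Pettie [5]. Dorfman et al. [3] connected the two structures and applied concavity level by level. Remembering a rank gap from the time of an earlier link is in the spirit of the link ranks of [6]. The new step is to record that gap as a label and to *subtract* the labels from the potential. Then the lowest level of the rebuilt tree alone supplies the gain that pays for the operation.

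## 2. The potential

We work with forests of binary trees in which every internal node has two children. The *size* $s(x)$ of a node $x$ is the number of leaves in its subtree. Its *rank* is $r(x)=\lfloor\log s(x)\rfloor$. Its *gap* is the nonnegative integer $d(x)=r(p(x))-r(x)$, where $p(x)$ is its parent.

For the analysis only, each node has a *label* $a(x)\ge0$, fixed when the node is created. Leaves and the nodes of the initial forest have label 0. For a root $x$ we use the convention $d(x)=a(p(x))=0$. Define

$$t(x)=\sqrt{a(p(x))^2+d(x)}-a(x),\qquad \psi(t)=2t+|t|=\max(t,3t),$$

$$\Psi=\sum_x\psi(t(x)),\qquad W=\sum_x a(x),\qquad \Phi=64\,\Psi-W.$$

The function $\psi$ is increasing and subadditive, and its slopes are 1 and 3. From the definition of $t$,

$$a(p(x))-a(x)\ \le\ t(x)\ \le\ a(p(x))-a(x)+\sqrt{d(x)}.\tag{1}$$

Every node with a nonzero label has two children. Summing the left inequality of (1) therefore gives $\Psi\ge\sum_x t(x)\ge 2W-W=W$. Hence **$\Phi\ge0$ at all times**. By the right inequality, an initial tree with $n$ leaves has $\Phi=O(n\sqrt{\log n})$.

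We define the amortized cost of an operation as its actual cost plus $16\,\Delta\Phi$. The total actual cost is then at most the total amortized cost plus 16 times the initial potential.

## 3. The rebuilding lemma

Call a binary tree $B$ *balanced* if:

- **(B1)** every node of height $h\ge1$ has at least $2^{h-2}$ leaves below it, where leaves have height 0;
- **(B2)** the leaves can be partitioned into *groups* of at most four consecutive leaves, each group containing two siblings.

A *rebuild* removes all nodes on a path $P=(y_1,\dots,y_k)$ from the root $y_1$ to some node $y=y_k$. This leaves $q$ subtrees, called *pieces*, with roots $x_1,\dots,x_q$ from left to right. We assume $q\ge2$. The rebuild then joins the pieces by a balanced tree $B$ whose leaves are $x_1,\dots,x_q$ in this order and whose internal nodes are new.

Let $u_j\in P$ be the old parent of $x_j$. For a node $v$ of $B$, put

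$$R(v)=\max\{\,r(u_j): x_j\text{ lies in the subtree of }v\,\},$$

where the ranks $r(u_j)$ are those before the rebuild. All these pieces were contained in the subtree of the highest of their old parents, so $R(v)\ge r(v)$. We give each new node $v$ the label

$$a(v)=\sqrt{R(v)-r(v)}.$$

**Lemma.** Let $L=r(y_1)-r(y)+1$. A rebuild satisfies $q+16\,\Delta\Phi\le O(L+a(y))$.

The idea is that each destroyed label is paid for in one of two ways. If it is small compared with the square root of a nearby piece's gap, the rebuild creates a much larger label. Otherwise $\Psi$ drops by a constant fraction of it. The term $|t|$ in $\psi$ pays for differences between neighbouring labels.

**Proof.** Let $\alpha_j=a(u_j)$, and let $d_j=R(x_j)-r(x_j)$ be the old gap of $x_j$. With $a(y_0)=0$, put

$$e_j=\sqrt{\alpha_j^2+d_j}-\sqrt{d_j}\ \ge 0,\qquad E=\sum_{j=1}^q e_j,\qquad V=\sum_{i=1}^k|a(y_{i-1})-a(y_i)|.$$

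The *variation* of a sequence is the sum of the absolute differences of its consecutive terms. The sequence $u_1,\dots,u_q$ moves down $P$ and then back up, possibly skipping or repeating nodes. It thus passes each edge of $P$ at most twice, and so

$$(\alpha_j)_j\text{ has variation at most }2V,\qquad (R(x_j))_j\text{ has variation at most }2L.\tag{2}$$

**Step 1: the change in $\Psi$.** We show that

$$\Delta\Psi\le -E-V+2a(y)+21\sqrt{qL}.\tag{3}$$

The terms of the nodes of $P$ disappear. By (1), their sum was at least

$$\sum_{i=1}^k\psi\big(a(y_{i-1})-a(y_i)\big)=V-2a(y).$$

The new root contributes a nonpositive term. The terms of nodes strictly below the $x_j$ do not change.

Every other node $x$ is a child of a new node $v$. Put $\sigma(x)=\sqrt{R(v)-R(x)}$, and write $t'$ for values after the rebuild. By the choice of $a(v)$,

$$t'(x)=\sqrt{R(v)-r(x)}-a(x)\le\sqrt{R(x)-r(x)}-a(x)+\sigma(x).$$

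If $x$ is new, the right side equals $\sigma(x)$, so $x$ contributes at most $3\sigma(x)$. If $x=x_j$, the right side equals $t(x_j)-e_j+\sigma(x_j)$, so its term changes by at most $-e_j+3\sigma(x_j)$. To obtain (3), it remains to show that $\sum_x\sigma(x)\le7\sqrt{qL}$.

The two children $x,x'$ of a new node $v$ satisfy $\sigma(x)+\sigma(x')=\sqrt{|R(x)-R(x')|}$. The quantity under this root is at most the variation of $(R(x_j))_j$ over the pieces below $v$. The nodes of height $h$ in $B$ cover disjoint intervals of pieces. By (B1) there are at most $2^{2-h}q$ such nodes, and by (2) their variations sum to at most $2L$. Applying Cauchy–Schwarz at each height gives

$$\sum_x\sigma(x)\le\sum_{h\ge1}\sqrt{2^{2-h}q\cdot2L}=\frac{2\sqrt{qL}}{1-2^{-1/2}}<7\sqrt{qL}.$$

**Step 2: the change in $W$.** We show that

$$-\Delta W\le 64E+8V+L-q/8.\tag{4}$$

Every internal node of $P$ is the parent of a piece. The destroyed labels therefore sum to at most $\sum_j\alpha_j$.

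Fix a group $G$ from (B2). Choose two siblings in it, let $z$ be their new parent, and let $x_i$ be the sibling of larger size, breaking a tie arbitrarily. Then $r(z)\le r(x_i)+1$ and $R(z)\ge R(x_i)$. Thus $d_i\le a(z)^2+1$, and so $\sqrt{d_i}\le a(z)+1$. Also,

$$\alpha_i^2=2e_i\sqrt{d_i}+e_i^2\le\Big(\frac{\sqrt{d_i}}{16}+16e_i\Big)^2,\qquad\text{so}\qquad \alpha_i\le\frac{a(z)+1}{16}+16e_i.$$

Let $V_G$ be the variation of $(\alpha_j)_j$ within $G$. Each of the at most four values $\alpha_j$ in the group is at most $\alpha_i+V_G$. Therefore

$$\sum_{x_j\in G}\alpha_j-a(z)\ \le\ \frac{1-3a(z)}4+64e_i+4V_G.\tag{5}$$

Since $a(z)^2$ is an integer, the fraction in (5) is at most $-1/2$ unless $a(z)=0$, in which case it is $1/4$.

At most $L$ groups have $a(z)=0$. Indeed, such a group has $r(z)=R(z)=\rho$ for one of the at most $L$ ranks $\rho$ occurring on $P$. Suppose two groups had the same $\rho$. Their chosen siblings would have total size at least $2\cdot2^\rho$. But all these siblings were below the highest node of $P$ of rank $\rho$, whose size was less than $2^{\rho+1}$, a contradiction.

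There are at least $q/4$ groups, so the fractions in (5) sum to at most $-q/8+L$. By (2), $\sum_GV_G\le2V$. Summing (5) over the groups, and ignoring the other new labels, which are nonnegative, gives (4).

**Step 3: adding up.** By (3), (4) and the AM–GM inequality,

$$\Delta\Phi=64\,\Delta\Psi-\Delta W\le-\frac q8+1344\sqrt{qL}+L+128\,a(y)\le-\frac q{16}+O(L+a(y)).\qquad\blacksquare$$

## 4. Path-balanced trees: proof of Theorem 1

Add the $n+1$ external leaves to the search tree, so that the keys are the internal nodes. An access to $y$ along a path of $k$ nodes leaves $q=k+1$ pieces. We regard the $k$ rearranged nodes as the new nodes of $B$.

We check that $B$ is balanced. Its leaves lie on at most two consecutive levels. A node of height $h$ therefore has at least $2^{h-1}$ leaves, which gives (B1). Also, the parent of any leaf has at most three leaves below it. The maximal subtrees with at most three leaves thus form groups as in (B2).

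In the variant, $B$ consists of a root above two such trees. Condition (B1) still holds: if the root has height $h$, its taller subtree has at least $2^{h-2}$ leaves. For (B2), group each side separately. If one side is a single leaf, add that leaf to the neighbouring group. If both sides are single leaves, they form one group.

So every access is a rebuild. The rank of the root never changes, and neither does the rank of a node during its lifetime. Hence $a(y)^2\le r(y_1)-r(y)<L$. By the Lemma, the amortized cost of the access is $O(L)$, and $L\le1+\log(n+1)$. Adding the initial potential $O(n\sqrt{\log n})$ proves the theorem. $\blacksquare$

**Remark (static optimality).** The same proof works if leaves have positive weights and $s(x)$ is the total weight of the leaves in the subtree of $x$. Suppose key $i$ is accessed $f_i$ times. Give the leaf immediately after key $i$ weight $1+nf_i/m$, and give the leftmost leaf weight 1. The total weight is $2n+1$. The leaf after key $i$ is always a descendant of $i$, so an access to $i$ has $L=O(1+\log(m/f_i))$. The total cost is therefore

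$$O\Big(m+\sum_{i:\,f_i>0}f_i\log\frac m{f_i}+n\sqrt{\log n}\Big).$$

## 5. Multipass pairing heaps: proof of Theorem 2

Represent a heap by a binary tree with one leaf per item, as follows. If item $v$ has children $c_1,\dots,c_q$, its tree $T(v)$ has a right spine of $q$ internal nodes ending in the leaf $v$. The left subtree of the $j$th spine node is $T(c_j)$.

In this representation a link creates a new root, with the loser's tree on the left and the winner's tree on the right. Exchanging the two children of a node does not affect $\Phi$. The time of an operation is proportional to one plus the number of its links, and we take this as its actual cost.

**Delete-min with $q\ge2$ children.** The operation removes the right spine. The spine ends in a leaf $y$, so $a(y)=0$. Up to exchanges of children, the pieces are then joined in order by the tree $B$ of the pairing rounds.

By induction, before round $h$ every part of $B$ built so far is a perfect tree of height $h-1$, except that the last may be any tree of height at most $h-1$. A link in round $h$ therefore creates a node of height $h$ with more than $2^{h-1}$ leaves in $B$. This gives (B1). For (B2), take the first-round pairs as groups, and add the unpaired piece, if there is one, to the last pair.

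The actual cost is $q$, so by the Lemma the amortized cost is $O(L)=O(\log n)$.

**Insert and meld.** A single leaf has potential 0. Give the root created by the link the label 0, so that its own term is 0. By (1), the values $t$ of its two children rise by at most $\sqrt{\log n}$ each. Hence $\Delta\Phi=O(\sqrt{\log n})$.

**Decrease-key.** If the item is the root of the heap, the tree does not change. Otherwise the final link is handled as in a meld, and it remains to analyse the cut.

The cut removes an internal node $w$. Its left child $x$ becomes a root, and its right child $z$ takes its place. Write $t'$ and $d'$ for the new values. We use (1), and the fact that $\sqrt{d'}\le d'$ for nonnegative integers $d'$.

- The value $t(x)$ falls by at least $a(w)$. This pays for the loss of $a(w)$ from $W$.
- We have $t'(z)\le a(p(w))-a(z)+d'(z)\le t(w)+t(z)+d'(z)$. By subadditivity of $\psi$, the new term of $z$ exceeds the sum of the old terms of $w$ and $z$ by at most $3d'(z)$.
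- Each proper ancestor $v$ of $w$ has $t'(v)\le t(v)+d'(v)$, so its term rises by at most $3d'(v)$.
- Every other node keeps its parent and its rank, and its parent's rank does not rise. Its term therefore does not rise.

The new gaps along the path from the root to $z$ sum to at most $\log n$. So the cut raises $\Phi$ by $O(\log n)$.

**Delete-min with $q\le1$ children.** This is at most one cut, followed by the removal of an isolated leaf. Its amortized cost is $O(\log n)$.

Finally, $\Phi$ is nonnegative, is 0 for the empty forest, and is $O(n_0\sqrt{\log n_0})$ for an arbitrary initial heap of $n_0$ items. The theorem follows. $\blacksquare$
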